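\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title[Leaf multiplicity and largest orbit]{The distribution of the leaf
multiplicity and of the largest orbit in simply generated trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The leaf multiplicity of a rooted tree is the size of its largest set of
mutually indistinguishable vertices. If the order of the branches is ignored, it
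is the size of the largest orbit of the automorphism group. Brandenberger,
Devroye, Goh and Zhao placed the leaf multiplicity of a random tree between two
different multiples of $\log n$. We determine its asymptotic distribution and the
correct constant, for both the ordered and the unordered version. The largest
orbit of a random labelled tree has size about $3\log n/(4+\log 24)$, and for
almost all $n$ it is concentrated on one value. Plane trees follow a discrete
double-exponential law around $\log_3 n$. For binary trees there is no limiting
constant, and the multiplicity is one of two consecutive powers of $2$. The
proofs combine the displacement of a dominant singularity with a recursion for
power sums of the probabilities of isomorphism classes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Simply generated trees}

We describe simply generated trees in their probabilistic normalisation. Let
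$\xi$ be a nonnegative integer-valued random variable with $p_d=\PP(\xi=d)$,
mean $1$ and variance $\sigma^2>0$. Throughout, we assume that
$\Phi(z)=\sum_d p_dz^d$ has radius of convergence $R>1$. Let $\T$ be the
Bienaym\'e--Galton--Watson tree with offspring distribution $\xi$, and let $\T_n$
be $\T$ conditioned to have $n$ vertices. We set $D=\gcd\{d\colon p_d>0\}$ and
only consider $n\equiv1\pmod D$.

Any simply generated family whose characteristic equation has a solution inside
the disk of convergence can be brought into this form \cite{Drmota,Janson}. Plane
trees correspond to $p_d=2^{-d-1}$, labelled trees to $p_d=1/(e\,d!)$, and the
various kinds of binary trees to distributions on $\{0,1,2\}$.

\subsection{Leaf multiplicities in trees}

A \emph{fringe subtree} consists of a vertex and all its descendants. The
\emph{branches} of a tree are the fringe subtrees at the children of its root. We
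treat two notions of isomorphism in parallel. In the \emph{ordered case}, a
\emph{class} is a single rooted ordered tree. In the \emph{unordered case}, it
consists of all rooted ordered trees that differ from a given one only in the
order of siblings. For a class $t$, let $\pi(t)=\PP(\T\in t)$, and let $N_t(T)$
be the number of branches of $T$ that belong to $t$. Classes of probability zero
are ignored.

\begin{definition*}[Leaf multiplicity]
The one-vertex tree $\bullet$ has multiplicity $\mu(\bullet)=1$. For any other
tree,
\[
\mu(T)=\max_t N_t(T)\mu(t),
\]
where $\mu(t)$ is the common multiplicity of the trees in $t$. We write
$X_n=\mu(\T_n)$.
\end{definition*}

Equivalently, call two vertices indistinguishable if they have the same depth and
the fringe subtrees along their paths to the root lie in the same classes. Then
$\mu(T)$ is the largest number of mutually indistinguishable vertices. In the
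unordered case, this is the size of the largest orbit of the automorphism group
of the rooted tree.

Symmetries of random trees have mostly been studied through global quantities,
such as the proportion of fixed vertices \cite{HP} or the order of the
automorphism group \cite{BF,OW}. The leaf multiplicity was introduced by
Brandenberger, Devroye, Goh and Zhao \cite{BDGZ}, and its unordered version
arises in the problem of estimating the root of a tree \cite{BDG}. For the
ordered case, it is shown in \cite{BDGZ} that $X_n\ge c_1\log n$ with high
probability (that is, with probability tending to $1$), and that
$X_n\le c_2\log n$ with high probability if $\E2^\xi<\infty$. The constant $c_1$
comes from complete $k$-ary subtrees, and $c_2$ from a R\'enyi entropy. The two
constants differ, which leaves the first-order behaviour open, and the moment
condition excludes plane trees. The lower bound carries over to the unordered
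case, for which we know of no earlier upper bound.

We close this gap by following the approach that Heuberger, Selkirk and Wagner
\cite{HSW} took to the maximum protection number, building on Prodinger and
Wagner \cite{PW}. The trees whose parameter stays below a threshold are described
by one implicit equation that is close to the equation for all trees, and the
distribution is read off from the displacement of the dominant singularity. In
\cite{HSW}, this displacement decays in a regular exponential or doubly
exponential manner. Here it is governed by the ways in which the threshold can be
approximated by products of integers, and determining it is our main task.
Probabilistic approaches to rare subtrees, based on Poisson approximation, can be
found in \cite{CD,BHJ,KV}, and Proposition~\ref{prop:general} below is a result
of the same kind.

\subsection{Statement of results}

All statements apply to both cases unless we say otherwise. For $h\ge2$, set
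\[
W(h)=\PP\bigl(N_t(\T)\ge2\text{ and }N_t(\T)\mu(t)\ge h
\text{ for some class }t\bigr).
\]

\begin{theorem}\label{thm:law}
As $n\to\infty$, we have $\PP(X_n<h)=\exp(-nW(h))+o(1)$, uniformly in $h\ge2$.
\end{theorem}

The constant in the first-order asymptotics is given by
\begin{equation}\label{eq:I}
I=\begin{cases}
\displaystyle\inf_t\frac1{\mu(t)}\log\Bigl(1+\frac{R-1}{\pi(t)}\Bigr)
 &\text{if }R<\infty,\\[3mm]
\displaystyle\liminf_{\mu(t)\to\infty}\frac1{\mu(t)}\log\frac1{\pi(t)}
 &\text{if }R=\infty.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:constant}
We have $0<I<\infty$. Suppose that $p_d>0$ for some $d\ge3$. If $R<\infty$,
suppose also that $p_d^{1/d}\to1/R$ as $d$ runs through the multiples of $D$.
Then
\[
\frac{X_n}{\log n}\longrightarrow\frac1I
\]
in probability and in mean. In the ordered case with $R=\infty$, we have
\begin{equation}\label{eq:explicit}
I=\log\frac1{p_0}+c,\qquad\text{where}\qquad
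c=\inf_{\substack{2\le m\le d\\ p_d>0}}\frac1{m-1}\log\frac1{p_dp_0^{d-m}}.
\end{equation}
\end{theorem}

For labelled trees, the infimum $c$ is attained at $m=d=4$. The constant is
therefore the one suggested by complete $4$-ary subtrees, and these are far more
effective than leaves attached to a common vertex.

\begin{corollary}\label{cor:labelled}
For labelled trees, $I=(4+\log24)/3$ in both cases. Moreover, the largest orbit
of the automorphism group of a uniformly random unrooted labelled tree with $n$
vertices has, with high probability, size
\[
\Bigl(\frac{3}{4+\log24}+o(1)\Bigr)\log n=(0.4179\ldots+o(1))\log n.
\]
\end{corollary}

The fluctuations depend strongly on the family. Plane trees show the discrete
double-exponential law known from \cite{HSW,PW}.

\begin{theorem}\label{thm:plane}
For plane trees, $\PP(X_n<h)=\exp(-n3^{-h})+o(1)$, uniformly in $h\ge2$.
\end{theorem}

For binary trees, which are excluded in Theorem~\ref{thm:constant}, the ratio
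$X_n/\log n$ oscillates between $1/(2I)$ and $1/I$.

\begin{theorem}\label{thm:binary}
If $\xi\le2$, then $I=2\log(1/p_0)$. Set $\ell_n=\log_2((\log n)/I)$, and let
$j_n$ be an integer nearest to $\ell_n$. With high probability,
$X_n\in\{2^{j_n-1},2^{j_n}\}$. If the distance from $\ell_n$ to the integers is
bounded away from $0$, then $X_n=2^{\lfloor\ell_n\rfloor}$ with high probability.
\end{theorem}

Finally, there are essentially no fluctuations when $\Phi$ is entire. This
includes labelled trees and all families with bounded degrees.

\begin{theorem}\label{thm:onepoint}
If $R=\infty$, then there are integers $s_n$ such that $\PP(X_n=s_n)\to1$ as
$n\to\infty$ outside a set of logarithmic density zero.
\end{theorem}

\section{Preliminaries}

\subsection{Basic facts about simply generated trees}

Constants may depend on $\xi$, and $|T|$ is the number of vertices of $T$. Let
$y_n=\PP(|\T|=n)$. The function $Y(x)=\sum_ny_nx^n$ satisfies $Y=x\Phi(Y)$ and
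$Y(1)=1$. Its dominant singularities are square root singularities at the $D$th
roots of unity, and
\begin{equation}\label{eq:yn}
y_n\sim\frac{D}{\sigma\sqrt{2\pi}}\,n^{-3/2};
\end{equation}
see \cite{Drmota,FS}. We need two first moment bounds for a set $\mathcal A$ of
trees. Given that the $i$th vertex of $\T$ in depth-first order exists, its
fringe subtree is a copy of $\T$. Hence
\begin{equation}\label{eq:crude}
\PP(|\T|\le k,\ \T\text{ has a fringe subtree in }\mathcal A)
\le k\,\PP(\T\in\mathcal A).
\end{equation}
Deleting a marked fringe subtree leaves an object with generating function
$1/(1-x\Phi'(Y(x)))$, whose $j$th coefficient is $O((j+1)^{-1/2})$ by singularity
analysis. The expected number of fringe subtrees of $\T_n$ in $\mathcal A$ is
therefore
\begin{equation}\label{eq:fine}
O\Bigl(n\sum_{k\le n}\PP(\T\in\mathcal A,\ |\T|=k)
\Bigl(\frac n{n-k+1}\Bigr)^{1/2}\Bigr).
\end{equation}

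\subsection{Probabilities of isomorphism classes}

For $1<r<R$ and $m\ge1$, we set
\[
v_r(t)=\frac{\pi(t)}{r-1+\pi(t)}\le\min\Bigl(\frac1r,\frac{\pi(t)}{r-1}\Bigr),
\qquad
\varphi_m=\E\binom\xi m\le\frac{\Phi(r)}{(r-1)^m}.
\]
Given the root degree, $N_t(\T)$ is binomially distributed. Markov's inequality,
applied to $v_r(t)^{-N_t(\T)}$ and to $\binom{N_t(\T)}m$, gives
\begin{equation}\label{eq:tail}
\PP(N_t(\T)\ge m)\le\Phi(r)v_r(t)^m
\qquad\text{and}\qquad
\PP(N_t(\T)\ge m)\le\varphi_m\pi(t)^m.
\end{equation}

\begin{lemma}\label{lem:decay}
For every positive integer $A$, we have $\pi(t)=O(|t|^{-A})$.
\end{lemma}

\begin{proof}
The class $t$ prescribes the sizes of all generations. Given a nonempty
generation, the next one has a prescribed size with probability at most
$\max_dp_d<1$. This settles the case that $t$ has at least $|t|^{1/2}$
generations. Otherwise, some generation has $z\ge|t|^{1/2}$ vertices. Given that
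this generation of $\T$ has size $z$, the fringe subtrees rooted in it are
independent copies of $\T$. Fix $4A$ classes. Then $t$ prescribes how many of
these subtrees lie in each of them. This is a point probability of a multinomial
distribution with $4A+1$ fixed cells, so it is $O(z^{-2A})$.
\end{proof}

For $s\ge2$, let $\cP_s$ be the set of classes $t$ with $\mu(t)=s$ for which the
maximum in the definition of $\mu(t)$ is attained by a class $t'$ with
$N_{t'}(t)\ge2$. The next lemma shows that these classes dominate all power sums.

\begin{lemma}\label{lem:spine}
There is a constant $C_0$ such that, for all integers $j,s\ge2$,
\[
\sum_{\mu(t)=s}\pi(t)^j\le C_0\sum_{t\in\cP_s}\pi(t)^j.
\]
\end{lemma}

\begin{proof}
Give a root $d$ children with probability $dp_d$, mark one of them uniformly at
random, and attach independent copies of $\T$ to the others. In the ordered case,
record the position of the mark and the list of the other branches. In the
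unordered case, record the multiset of their classes. The law $\nu$ of this
record is not a point mass, so $\gamma=\max_\omega\nu(\omega)<1$.

If $\mu(t)=s$ and $t\notin\cP_s$, then there is a class $t'$ with $\mu(t')=s$ and
$N_{t'}(t)=1$. Marking that branch gives a record $\omega$. The pair
$(t',\omega)$ determines $t$, and $\pi(t)=\pi(t')\nu(\omega)$. Since
$\sum_\omega\nu(\omega)^j\le\gamma$, the classes outside $\cP_s$ contribute at
most $\gamma$ times the whole sum. We can thus take $C_0=1/(1-\gamma)$.
\end{proof}

\subsection{A functional equation}\label{sec:equation}

Let $\cB$ be any set of pairs $(t,m)$ with $m\ge2$. We call a tree $T$ \emph{bad}
if $N_t(T)\ge m$ for some $(t,m)\in\cB$, and we set
$W_\cB=\PP(\T\text{ is bad})$. A bad tree is \emph{minimal} if none of its proper
fringe subtrees is bad.

The main example is $\cB=\{(t,m)\colon m\ge2,\ m\mu(t)\ge h\}$, for which
$W_\cB=W(h)$. In this example, $\mu(T)\ge h$ if and only if $T$ has a bad fringe
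subtree. Indeed, a smallest fringe subtree of multiplicity at least $h$ is bad,
and the converse is clear.

Set $K=\lfloor n^{1/4}\rfloor$ and
\[
G(x)=\sum_{\substack{T\text{ minimal bad}\\ |T|\le K}}\PP(\T=T)\,x^{|T|}.
\]
Let $F(T)$ be the number of minimal bad fringe subtrees of $T$ that have at most
$K$ vertices. For $0\le\theta\le1$, define
$\widetilde Y(x)=\E\bigl((1-\theta)^{F(\T)}x^{|\T|}\bigr)$. The series
$x\Phi(\widetilde Y)$ gives the correct weight to every tree except those counted
by $G$, which receive the factor $1$ instead of $1-\theta$. Hence
\begin{equation}\label{eq:functional}
\widetilde Y(x)=x\Phi(\widetilde Y(x))-g(x),\qquad g=\theta G.
\end{equation}
Removing fringe subtrees by subtracting their generating function is a classical
device; see \cite{FSS,RW}.

\section{Analysis of the functional equation}

\subsection{Location of the dominant singularity}

Fix $A>0$. In this subsection, estimates are uniform over all $\cB$ and $\theta$
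with $g(1)\le A/n$.

\begin{lemma}\label{lem:singularity}
For sufficiently large $n$, there is a real number $\rho_n\ge1$ with
\[
\rho_n=1+g(1)+O(K/n^2)
\]
such that $\widetilde Y$ has a uniformly bounded analytic continuation to the
disk $|x|<1+1/K$, slit along the rays $\zeta[\rho_n,\infty)$ with $\zeta^D=1$.
For some fixed $\varepsilon>0$, we have
\[
\widetilde Y(x)=a(x)-b(x)\sqrt{\rho_n-x}
\quad\text{on}\quad
\Omega=\{x\colon|x-1|<\varepsilon,\ |x|<1+1/K\}
\]
off the slit, where $a$ and $b$ are analytic on $\Omega$ and
$b(x)=\sqrt2/\sigma+O(|x-1|+K/n)$.
\end{lemma}

\begin{proof}
The polynomial $g$ has nonnegative coefficients and degree at most $K$. Thus
$g(x)=O(1/n)$ and $g'(x)=O(K/n)$ for $|x|\le1+1/K$. Since $\Phi(y)>y$ on $[0,1)$
and $\Phi(\widetilde Y(1))-\widetilde Y(1)=g(1)\to0$, we have
$\widetilde Y(1)\to1$. The coefficients of $Y-\widetilde Y$ are nonnegative, so
$\widetilde Y\to Y$ uniformly on the closed unit disk.

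Suppose that $|x_0|=1$ and $x_0^D\ne1$. Then $|Y(x_0)|<1$, and so
$|x_0\Phi'(Y(x_0))|<1$. By the implicit function theorem, the equation
\begin{equation}\label{eq:implicit}
y=x\Phi(y)-u
\end{equation}
has a unique solution $y=U(x,u)$ near $Y(x_0)$ for $(x,u)$ near $(x_0,0)$, and
$U$ is analytic. For large $n$, the function $U(x,g(x))$ continues $\widetilde Y$
to the intersection of a fixed neighbourhood of $x_0$ with the disk $|x|<1+1/K$.

Near $(x,u,y)=(1,0,1)$, the Weierstrass preparation theorem turns
\eqref{eq:implicit} into $(y-\alpha(x,u))^2=\Delta(x,u)$. Here $\alpha$ and
$\Delta$ are analytic and real for real arguments, with $\alpha(1,0)=1$.
Comparing first derivatives shows that
\[
\Delta(x,u)=\frac2{\sigma^2}(1-x+u)+O(|1-x|^2+|u|^2).
\]
Put $\delta(x)=\Delta(x,g(x))$. On $\Omega$, we have
$\delta'(x)=-2/\sigma^2+O(|x-1|+K/n)$. On the real interval $|x-1|\le(A+1)/n$,
the map $x\mapsto x+\sigma^2\delta(x)/2$ is therefore a contraction. It equals
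$1+g(1)+O(K/n^2)$ there, so it maps the interval to itself. We let $\rho_n$ be
its fixed point. Then $\delta(\rho_n)=0$, and $\rho_n\ge1$ because
$\delta(1)\ge0$.

As $\Omega$ is convex, we can write $\delta(x)=(\rho_n-x)b(x)^2$ with
\[
b(x)^2=-\int_0^1\delta'(\rho_n+s(x-\rho_n))\,ds
=\frac2{\sigma^2}+O(|x-1|+K/n).
\]
For small $\varepsilon$, this defines an analytic function $b$ as claimed. Set
$a(x)=\alpha(x,g(x))$. On the part of $\Omega$ inside the unit disk,
$\widetilde Y$ agrees with one of the functions $a\pm b\sqrt{\rho_n-x}$. The one
with the plus sign exceeds $1$ at $x=1-\varepsilon/2$, so the minus sign applies.

The other roots of unity are covered by the symmetry
$\widetilde Y(\zeta x)=\zeta\widetilde Y(x)$. Finitely many of the neighbourhoods
constructed above cover the unit circle, and for large $n$ they also cover the
annulus $1\le|x|<1+1/K$.
\end{proof}

\begin{lemma}\label{lem:coefficient}
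We have $\E(1-\theta)^{F(\T_n)}=\exp(-ng(1))+o(1)$.
\end{lemma}

\begin{proof}
We apply Cauchy's formula on the circle of radius $r_n=1+1/(2K)$, with a detour
along both sides of each slit. The $D$ slits contribute equally, so
\[
[x^n]\widetilde Y(x)=\frac D\pi\int_{\rho_n}^{r_n}
b(x)\sqrt{x-\rho_n}\,x^{-n-1}\,dx+O(r_n^{-n}).
\]
On the range of integration, $b(x)\to\sqrt2/\sigma$ uniformly. Moreover,
$n(r_n-\rho_n)$ is of order $n^{3/4}$. The right-hand side is thus asymptotic to
\[
\frac D\pi\cdot\frac{\sqrt2}\sigma\,\Gamma(3/2)\,n^{-3/2}\rho_n^{-n}
\sim y_n\rho_n^{-n}.
\]
It remains to divide by $y_n$ and to note that
$\rho_n^{-n}=\exp(-ng(1)+O(K/n))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:law}}

We now remove the restriction to small subtrees. Set $L=n^{1/50}$. Call a tree
\emph{exceptional} if its root degree exceeds $L$, or if two of its branches lie
in the same class $t$ with $|t|>L$. By \eqref{eq:tail} and Lemma~\ref{lem:decay},
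\begin{equation}\label{eq:exceptional}
\PP(\T\text{ is exceptional})
\le\PP(\xi>L)+\varphi_2\max_{|t|>L}\pi(t)=O(n^{-10}).
\end{equation}

\begin{lemma}\label{lem:truncation}
The following estimates hold uniformly in $\cB$.
\begin{enumerate}
\item $\PP(\T\text{ is bad},\ |\T|>K)=o(W_\cB)+O(n^{-10})$.
\item $\PP(\T_n\text{ has a bad fringe subtree with more than $K$ vertices})
=o(nW_\cB)+o(1)$.
\item $\PP(\T\text{ is bad but not minimal},\ |\T|\le K)=O(K^2W_\cB^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q_d$ be the probability that a root with $d$ independent copies of $\T$ as
branches forms a bad tree. Then $q_d$ is nondecreasing and $W_\cB=\sum_dp_dq_d$.

Consider a bad tree with $k>K$ vertices that is not exceptional. Its largest
branch has at least $(k-1)/L>L$ vertices. It is thus the only branch in its
class, and the tree remains bad when it is deleted. Conditioning on the other
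branches, we obtain
\[
\PP(\T\text{ is bad and not exceptional},\ |\T|=k)
\le\sum_{d\le L}dp_dq_{d-1}\max_{i\ge(k-1)/L}y_i
=O(L^{5/2}k^{-3/2}W_\cB).
\]
Since $L^{5/2}K^{-1/2}\to0$, summation over $k$ and \eqref{eq:exceptional} give
(1). For (2), we insert the same bounds in \eqref{eq:fine} and use that
$\sum_{K<k\le n}k^{-3/2}(n/(n-k+1))^{1/2}=O(K^{-1/2})$.

For (3), note that by \eqref{eq:crude}, a given branch has at most $K$ vertices
and contains a bad fringe subtree with probability at most $KW_\cB$. The
probability that there are two such branches is at most $\varphi_2(KW_\cB)^2$. If
there is only one, it is alone in its class, so the tree remains bad when it is
deleted. This case contributes at most
$KW_\cB\sum_{d\le K}dp_dq_{d-1}\le K^2W_\cB^2$.
\end{proof}

By Section~\ref{sec:equation}, Theorem~\ref{thm:law} is a special case of the
following statement.

\begin{proposition}\label{prop:general}
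Uniformly in $\cB$, the probability that $\T_n$ has no bad fringe subtree is
$\exp(-nW_\cB)+o(1)$.
\end{proposition}

\begin{proof}
It suffices to consider sequences of sets $\cB$ along which $nW_\cB$ tends to a
limit $\lambda\in[0,\infty]$. Parts (1) and (3) of Lemma~\ref{lem:truncation}
give
\begin{equation}\label{eq:G1}
G(1)=W_\cB\bigl(1+o(1)+O(K^2W_\cB)\bigr)+O(n^{-10}).
\end{equation}
If $\lambda<\infty$, then $nG(1)\to\lambda$. Lemma~\ref{lem:coefficient} with
$\theta=1$ yields $\PP(F(\T_n)=0)\to e^{-\lambda}$, and larger bad subtrees are
negligible by Lemma~\ref{lem:truncation}(2).

If $\lambda=\infty$, then $nG(1)\to\infty$. For $W_\cB\le n^{-3/5}$, this follows
from \eqref{eq:G1}. For larger $W_\cB$, we use that every bad tree has a minimal
bad fringe subtree. By \eqref{eq:crude} and Lemma~\ref{lem:truncation}(1), this
implies $KG(1)\ge(1-o(1))W_\cB$. For any fixed $A$, we may therefore take
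$\theta=A/(nG(1))$ in Lemma~\ref{lem:coefficient}, which gives
$\PP(F(\T_n)=0)\le e^{-A}+o(1)$. As $A$ is arbitrary, the probability tends
to~$0$.
\end{proof}

\section{The exponential rate of the displacement}

\subsection{Chains and replication}

Descending repeatedly to a branch that attains the maximum in the definition of
$\mu$, we associate with each class $t$ a \emph{chain}
$\bullet=t_0,t_1,\dots,t_\ell=t$. With $m_i=N_{t_{i-1}}(t_i)$, it satisfies
$\mu(t_i)=m_1\cdots m_i$. Since $\varphi_1=1$, we can fix $B\ge0$ such that
$\varphi_m\le e^{B(m-1)}$ for all $m\ge1$. Then \eqref{eq:tail} gives
$e^B\pi(t_i)\le(e^B\pi(t_{i-1}))^{m_i}$, and so
\begin{equation}\label{eq:chain}
e^B\pi(t)\le\bigl(e^B\pi(t_i)\bigr)^{\mu(t)/\mu(t_i)}\qquad(0\le i\le\ell).
\end{equation}

For a bound in the opposite direction, fix $d\ge2$ with $p_d>0$, taking $d\ge3$
if possible, and put $\kappa=p_dp_0^d$. Given a class $t$ and $2\le m\le d$,
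attach $m$ branches from $t$ and $d-m$ leaves to a new root. The resulting class
$t^+$ satisfies $\mu(t^+)\ge m\mu(t)$ and $\kappa\pi(t^+)\ge(\kappa\pi(t))^m$. We
call this \emph{replication}. By iterating it, we find that
\begin{equation}\label{eq:replication}
W(j\mu(t))\ge(\kappa\pi(t))^j
\end{equation}
whenever $j$ is a nonempty product of factors from $\{2,\dots,d\}$. Write
$I_\infty$ for the lower limit in the second line of \eqref{eq:I}, regardless of
the value of $R$. The same iteration shows that
\begin{equation}\label{eq:Iinfty}
I_\infty\le\frac1{\mu(t)}\log\frac1{\kappa\pi(t)}
\qquad\text{for every class }t.
\end{equation}

For $1<r<R$ and a set $\cN$ of positive integers containing $1$, define
\[
I_\cN(r)=\inf_{\mu(t)\in\cN}\frac1{\mu(t)}\log\frac1{v_r(t)}.
\]
We omit the subscript if $\cN$ consists of all positive integers.

\begin{lemma}\label{lem:I}
We have $0<I<\infty$ and $I(r)\to I$ as $r\uparrow R$.
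\end{lemma}

\begin{proof}
Clearly $I(r)\le I\le I_\infty$, and $I_\infty$ is finite by \eqref{eq:Iinfty}.
If $R<\infty$, then concavity of the logarithm gives $I(r)\ge\frac{r-1}{R-1}I$.
If $R=\infty$ and $r\ge2$, then $1/v_r(t)\ge\max(r,1/\pi(t))$. We use the first
of these bounds for bounded $\mu(t)$ and the second for large $\mu(t)$, and again
obtain $I(r)\to I$.

It remains to show that $I(r)>0$. Choose $s_0\ge2$ such that $\pi(t)\le e^{-B-1}$
whenever $\mu(t)\ge s_0$. For such a class $t$, let $t_i$ be the first member of
its chain with $\mu(t_i)\ge s_0$. Then $\mu(t_i)<s_0m_i$, and
$\pi(t_i)\le\Phi(r)r^{-m_i}$ by \eqref{eq:tail}. Hence
\[
-\log\bigl(e^B\pi(t_i)\bigr)\ge\max\bigl(1,\ m_i\log r-B-\log\Phi(r)\bigr)
\ge c_0\mu(t_i)
\]
for a constant $c_0>0$. By \eqref{eq:chain}, $\pi(t)\le e^{-c_0\mu(t)}$ whenever
$\mu(t)\ge s_0$. Together with $v_r(t)\le\min(1/r,\pi(t)/(r-1))$, this proves the
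claim.
\end{proof}

\subsection{A recursion for power sums}

For fixed $r$, set
\[
Z_j(s)=\sum_{\mu(t)=s}v_r(t)^j,\qquad
V(s)=\sum_{m\mid s,\ m\ge2}Z_m(s/m).
\]
By \eqref{eq:tail}, we have $W(h)\le\Phi(r)\sum_{s\ge h}V(s)$. For large $j$, the
sum $Z_j(s)$ is controlled by its largest term. For small $j$, such an estimate
loses a constant factor in the exponent. We avoid this loss by descending into
the repeated branch, which at least doubles $j$.

\begin{lemma}\label{lem:upper}
Suppose that $\cN$ contains all divisors of each of its elements. Then
\[
V(s)\le\exp\bigl(-(I_\cN(r)-o(1))s\bigr)\qquad(s\to\infty,\ s\in\cN).
\]
In particular, $W(h)\le\exp(-(I-o(1))h)$.
\end{lemma}

\begin{proof}
Write $J=I_\cN(r)$. Since $\sum_tv_r(t)\le1/(r-1)$, we have
\begin{equation}\label{eq:terminal}
Z_j(s)\le\frac{e^{-J(j-1)s}}{r-1}\qquad(s\in\cN).
\end{equation}
Now let $j,s\ge2$. Group the classes $t\in\cP_s$ according to a pair $(t',m)$
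with $N_{t'}(t)=m\ge2$ and $m\mu(t')=s$. The sum of $\pi(t)^j$ over one group is
at most $\PP(N_{t'}(\T)\ge m)^j$. Lemma~\ref{lem:spine} and \eqref{eq:tail}
therefore give
\begin{equation}\label{eq:recursion}
Z_j(s)\le C_0\Bigl(\frac{\Phi(r)}{r-1}\Bigr)^j
\sum_{m\mid s,\ m\ge2}Z_{jm}(s/m).
\end{equation}

Fix a positive integer $k$, and let $s\in\cN$ with $s\ge2^{k+1}$. Starting from
the definition of $V(s)$, we apply \eqref{eq:recursion} to every term $Z_j(s/j)$
with $j<2^k$, and we repeat this as long as such terms are left. The process ends
after at most $k$ rounds. It leaves at most $s^{k+1}$ terms $Z_j(s/j)$, all with
$j\ge2^k$ and $s/j\in\cN$, and their coefficients are bounded independently of
$s$. By \eqref{eq:terminal},
\[
V(s)=O\bigl(s^{k+1}\exp(-J(1-2^{-k})s)\bigr).
\]
Letting $k\to\infty$ proves the first statement. The second follows on letting
$r\uparrow R$ and using Lemma~\ref{lem:I}.
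\end{proof}

\begin{lemma}\label{lem:lower}
Under the assumptions of Theorem~\ref{thm:constant}, $W(h)\ge\exp(-(I+o(1))h)$.
\end{lemma}

\begin{proof}
Fix a class $t$. Suppose first that $R=\infty$. As $\log2/\log3$ is irrational,
the ratio of consecutive integers of the form $2^a3^b$ tends to $1$. We can thus
choose $j$ of this form with $h\le j\mu(t)\le(1+o(1))h$. Since $W$ is
nonincreasing, \eqref{eq:replication} gives
\[
\limsup_{h\to\infty}\frac1h\log\frac1{W(h)}
\le\frac1{\mu(t)}\log\frac1{\kappa\pi(t)}.
\]
By choosing $t$ with large multiplicity, we can bring the right-hand side
arbitrarily close to $I$.

If $R<\infty$, put $m=\lceil h/\mu(t)\rceil$ and $\beta=(R-1+\pi(t))/R$, and let
$d$ be a multiple of $D$ nearest to $m/\beta$. Then
\[
W(h)\ge p_d\binom dm\pi(t)^m(1-\pi(t))^{d-m}
=p_dR^d\cdot\binom dm\beta^m(1-\beta)^{d-m}
\cdot\Bigl(1+\frac{R-1}{\pi(t)}\Bigr)^{-m}.
\]
The first factor is $e^{o(m)}$ by assumption. So is the second, which is a
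binomial probability at bounded distance from the mean. We conclude by taking the
infimum over $t$.
\end{proof}

\begin{lemma}\label{lem:explicit}
Formula \eqref{eq:explicit} holds in the ordered case whenever $R=\infty$. It
also holds in the unordered case if $\xi$ is Poisson distributed or $\xi\le2$.
\end{lemma}

\begin{proof}
Start from $\bullet$ and replicate $\ell$ times with a fixed pair $(m,d)$. The
resulting class has multiplicity at least $m^\ell$ and probability at least
$p_0^{m^\ell}(p_dp_0^{d-m})^{(m^\ell-1)/(m-1)}$. Hence $I\le\log(1/p_0)+c$ in
both cases.

For the reverse inequality, it suffices to show that
\begin{equation}\label{eq:step}
\pi(t_i)\le e^{-c(m_i-1)}\pi(t_{i-1})^{m_i}
\end{equation}
along every chain, since induction then gives
$e^{-c}\pi(t)\le(e^{-c}p_0)^{\mu(t)}$. For $m_i=1$, inequality \eqref{eq:step}
follows from \eqref{eq:tail}. Let $m_i\ge2$. In the ordered case, it holds
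because each of the other branches of $t_i$ has probability at most $p_0$. For
unordered Poisson trees, we have
\[
\pi(t_i)=e^{-1}\prod_t\frac{\pi(t)^{N_t(t_i)}}{N_t(t_i)!}
\le p_{m_i}\pi(t_{i-1})^{m_i},
\]
and for $\xi\le2$ we have $\pi(t_i)=p_2\pi(t_{i-1})^2$. Both imply
\eqref{eq:step}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:constant} and Corollary~\ref{cor:labelled}}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Lemmata~\ref{lem:upper} and~\ref{lem:lower} show that $\log W(h)\sim-Ih$, so
convergence in probability follows from Theorem~\ref{thm:law}. By
\eqref{eq:crude}, we have $\PP(X_n\ge h)\le nW(h)/y_n=O(n^{5/2}e^{-Ih/2})$. Thus
$X_n/\log n$ is uniformly integrable and converges in mean. The statements about
$I$ are Lemmata~\ref{lem:I} and~\ref{lem:explicit}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:labelled}]
For the Poisson distribution, the optimal choice in \eqref{eq:explicit} has
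$d=m$, so that $c=\inf_{m\ge2}(1+\log m!)/(m-1)$. The values for $m=2,3,4$ are
$1.693\ldots$, $1.395\ldots$ and $1.392\ldots$. Each further step adds at least
$\log5>1.6$ to the numerator and $1$ to the denominator. Hence $c=(1+\log24)/3$,
and $I=1+c$ by Lemma~\ref{lem:explicit}.

Now let $T$ be a uniformly random unrooted labelled tree, and let $v$ be a
uniformly random vertex. The unordered class of $T$, rooted at $v$, is
distributed like that of $\T_n$. It therefore suffices to show that, with high
probability, a largest orbit $O$ of $T$ is also an orbit of the stabiliser of
$v$. We may assume that $|O|>1$.

By \eqref{eq:yn} and \eqref{eq:exceptional}, with high probability no choice of
root makes $T$ exceptional. At most $\binom nk k^{k-1}k!\le n!\,e^k$ trees, where
$k=n/2$, have an automorphism that reverses an edge, and this is an exponentially
small proportion of $n^{n-2}$. We may thus assume that some central vertex is
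fixed by all automorphisms, and we root $T$ there. The deepest common ancestor
$u$ of the vertices in $O$ is fixed as well. The subtrees at the children of $u$
that meet $O$ are isomorphic, and there are at least two of them. So their union
$U$ has at most $L^2=o(n)$ vertices. Every automorphism maps $U$ to itself, and
its restriction to $U$ extends to an automorphism that fixes all other vertices.
Hence $O$ is an orbit of the stabiliser of any $v\notin U$.
\end{proof}

\section{The exponential case: plane trees}

In this section, $p_d=2^{-d-1}$. We then have $\varphi_m=1$ for all $m$, so we
may take $B=0$. Moreover, $\PP(N_t(\T)=m)=\pi(t)^m/(1+\pi(t))^{m+1}$. In
particular,
\begin{equation}\label{eq:leaves}
\PP(N_\bullet(\T)=m)=\tfrac23\,3^{-m}
\qquad\text{and}\qquad W(h)\ge\PP(N_\bullet(\T)\ge h)=3^{-h}.
\end{equation}
We will show that all other contributions to $W(h)$ are negligible.

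\begin{lemma}\label{lem:eta}
Let $\eta(s)=\sup\{3^s\pi(t)\colon t\ne\bullet,\ \mu(t)=s\}$. Then
$\eta(s)\le2/3$ for all $s\ge1$, and $\eta(s)\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Let $t\neq\bullet$ have multiplicity $s$. The class $t_1$ in its chain prescribes
that $N_\bullet=m_1$, and it also prescribes the number of other branches. Given
$N_\bullet(\T)=m_1$, there are $j$ other branches with probability proportional
to $\binom{m_1+j}j4^{-j}$. This is the law of a sum of $m_1+1$ independent
geometric variables, so its point probabilities are at most $Cm_1^{-1/2}$ for a
constant $C$. By \eqref{eq:chain} and \eqref{eq:leaves},
\[
3^s\pi(t)\le\bigl(3^{m_1}\pi(t_1)\bigr)^{s/m_1}
\le\min\bigl(\tfrac23,Cm_1^{-1/2}\bigr)^{s/m_1}.
\]
Both claims follow, since one of $m_1$ and $s/m_1$ is at least $\sqrt s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
For $s\ge2$, set
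\[
w(s)=\sum_{m\mid s,\ m\ge2}\ \sum_{\mu(t)=s/m}\PP(N_t(\T)=m).
\]
Then $W(h)\le\sum_{s\ge h}w(s)$ and $\sum_{t\in\cP_s}\pi(t)\le w(s)$. The class
$t=\bullet$ contributes $\frac233^{-s}$ to $w(s)$. By Lemma~\ref{lem:eta}, the
other classes of multiplicity $1$ contribute at most $(2/9)^{s-1}$. For
$2\le m\le s/2$, Lemma~\ref{lem:spine} bounds the inner sum by
\[
\sum_{\mu(t)=s/m}\pi(t)^m\le C_0\bigl(\eta(s/m)3^{-s/m}\bigr)^{m-1}w(s/m).
\]
With $u(s)=3^sw(s)$, we obtain
\[
u(s)\le\frac23+3\Bigl(\frac23\Bigr)^{s-1}
+C_0\sum_{m\mid s,\ 2\le m\le s/2}\eta(s/m)^{m-1}u(s/m).
\]
By Lemma~\ref{lem:eta} and dominated convergence, the sum of the coefficients
$\eta(s/m)^{m-1}$ tends to $0$. Induction now shows that $u$ is bounded, and the
same inequality then gives $u(s)\le\frac23+o(1)$. Together with
\eqref{eq:leaves}, this yields $W(h)\sim3^{-h}$, and Theorem~\ref{thm:law}
completes the proof.
\end{proof}

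\section{The concentrated case: $R=\infty$}

\subsection{Proof of Theorem~\ref{thm:binary}}

If $\xi\le2$, then $p_2=p_0$ and every multiplicity is a power of $2$.
Lemma~\ref{lem:explicit} gives $I=2\log(1/p_0)$. The complete binary tree with
$2^j$ leaves shows that $W(2^j)\ge e^{-I2^j}$. Hence $\log W(2^j)\sim-I2^j$ by
Lemma~\ref{lem:upper}.

Fix $\varepsilon>0$. It follows that $nW(2^j)\to\infty$ if
$1\le j\le\ell_n-\varepsilon$, and that $nW(2^j)\to0$ if
$j\ge\ell_n+\varepsilon$. By Theorem~\ref{thm:law}, we have $X_n\ge2^j$ with high
probability in the first situation, and $X_n<2^j$ with high probability in the
second. We apply this to $j=j_n\mp1$ for the first statement, and to
$j=\lfloor\ell_n\rfloor$ and $j=\lfloor\ell_n\rfloor+1$ for the second. \qed

\subsection{Proof of Theorem~\ref{thm:onepoint}}

When $\Phi$ is entire, large factors near the bottom of a chain are too
expensive. This confines $X_n$ to a sparse set of integers.

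\begin{lemma}\label{lem:sparse}
Let $R=\infty$. For every $\delta>0$, there is a set $\cS$ of positive integers
with upper density at most $\delta$ such that $X_n\in\cS$ with high probability.
\end{lemma}

\begin{proof}
If $\xi\le2$, we take the powers of $2$. Otherwise, Theorem~\ref{thm:constant}
applies. Since $\varphi_m^{1/m}\to0$, there is a $Q\ge2$ such that
$\varphi_m\le(\kappa e^{-B-1})^m$ for $m>Q$. Call an integer \emph{smooth} if it
has no prime factor greater than $Q$. Let $\cS$ be the set of integers with a
smooth divisor greater than $M$. The reciprocals of the smooth numbers have a
finite sum, so the upper density of $\cS$ is at most $\delta$ if $M$ is large.
The complement $\cN$ of $\cS$ is closed under taking divisors.

Suppose that $\mu(t)\in\cN$ and $\mu(t)>M$. Then $\mu(t)$ is not smooth, so the
chain of $t$ has a first index $i$ with $m_i>Q$. The number $\mu(t_{i-1})$ is a
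smooth divisor of $\mu(t)$ and is therefore at most $M$. By \eqref{eq:tail} and
\eqref{eq:Iinfty},
\[
e^B\pi(t_i)\le\bigl(e^{-1}\kappa\pi(t_{i-1})\bigr)^{m_i}
\le\exp\bigl(-m_i(1+I\mu(t_{i-1}))\bigr)
\le\exp\bigl(-(I+1/M)\mu(t_i)\bigr).
\]
Now \eqref{eq:chain} gives $\pi(t)\le\exp(-(I+1/M)\mu(t))$. As
$1/v_r(t)\ge\max(r,1/\pi(t))$ for $r\ge2$, we conclude that $I_\cN(r)\ge I+1/M$
for a sufficiently large fixed $r$.

Put $h=(\log n)/(I+1/(3M))$, and let $\cB$ consist of the pairs $(t,m)$ with
$m\ge2$, $m\mu(t)\in\cN$ and $m\mu(t)\ge h$. By \eqref{eq:tail} and
Lemma~\ref{lem:upper},
\[
W_\cB\le\Phi(r)\sum_{s\in\cN,\ s\ge h}V(s)
=O\bigl(e^{-(I+1/(2M))h}\bigr)=o(1/n).
\]
By Proposition~\ref{prop:general} and Theorem~\ref{thm:constant}, with high
probability $\T_n$ has no bad fringe subtree and $X_n\ge h$. On this event we
have $X_n\notin\cN$, since otherwise a smallest fringe subtree of multiplicity
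$X_n$ would be bad.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onepoint}]
Fix $A>1$ and $\delta>0$, and take $\cS$ as in Lemma~\ref{lem:sparse}. This set
is infinite, as $X_n\to\infty$ in probability. Call $n$ \emph{critical} if
$1/A\le nW(h)\le A$ for some $h\in\cS$ with $h\ge2$. For a given $h$, the
reciprocals of these $n$ add up to at most $1+2\log A$. If $n\le x$ and $x$ is
large, then Lemma~\ref{lem:upper} forces $h\le(2/I)\log x$. The critical integers
therefore have upper logarithmic density at most $2\delta(1+2\log A)/I$.

If $n$ is large and not critical, there are consecutive elements $s<s'$ of $\cS$
with $nW(s)>A$ and $nW(s')<1/A$. Theorem~\ref{thm:law} and Lemma~\ref{lem:sparse}
give
\[
\PP(X_n=s)=\PP(s\le X_n<s')-o(1)\ge e^{-1/A}-e^{-A}-o(1).
\]
Since $\delta$ is arbitrary, the set of all $n$ with
$\max_s\PP(X_n=s)<e^{-1/A}-2e^{-A}$ has logarithmic density zero. This holds for
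every $A$, and a diagonal argument in which $A$ tends to infinity sufficiently
slowly completes the proof.
\end{proof}

\end{document}
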